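\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\LE}{\mathrm L}
\newcommand{\RE}{\mathrm R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\Es}{\widehat{\operatorname{Es}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Exponential tail bounds for loop-erased random walk on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the length of the loop-erasure of the first $n$ steps of a Markov chain on a countable set. We show that a bound on the mean of $L_n$ controls its whole upper tail. If $\EE^x[L_n]\le An^\theta$ for all $x$ and $n$, where $A\ge1$ and $0<\theta<1$, then
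\[
\PP^x\Big\{\max_{k\le n}L_k>\lambda An^\theta\Big\}\le 2\exp\big(-c\lambda^{1/(1-\theta)}\big),
\]
with $c$ depending only on $\theta$. Moreover, in any domain whose mean exit times are at most $T$, the length of the loop-erased walk has an exponential tail at scale $AT^\theta$. Neither reversibility nor any geometric property is assumed. With no growth condition at all, we obtain an exponential tail at scale $m\log T\log\log T$, where $m$ is the largest mean length in a subdomain. It follows that, on every finite graph, $m$ determines the expected diameter of the uniform spanning tree up to a polylogarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

Loop-erased random walk (LERW) was introduced by Lawler \cite{Law80}. By Wilson's algorithm \cite{Wil96}, the branches of a uniform spanning tree (UST) are LERWs, so the length of LERW governs the intrinsic geometry of the tree. The mean length of LERW across a ball of radius $r$ in $\ZZ^d$ is of order $r^\beta$. Here $\beta=5/4$ for $d=2$ \cite{Ken00,Law14}, and $\beta\in(1,5/3]$ for $d=3$ \cite{Shi18,LS19}.

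To study the tree, one must control many branches at once, in the irregular domains left by the earlier branches. This calls for tail bounds. Barlow and Masson \cite{BM10} proved exponential tail bounds in $\ZZ^2$, and used them to find the spectral dimension of the planar UST \cite{BM11}. Shiraishi \cite{Shi18} obtained the analogous bounds in $\ZZ^3$, which are an input to \cite{ACHS21}. A version for box counts appears in \cite{CLSX26}. These proofs estimate every $k$-point function of LERW. They rely on the Harnack inequality and on separation lemmas, and they have to be redone for each new graph. Other methods are available in high dimensions, where the walk splits into nearly independent pieces \cite{BK05,PR04,MNS21}, and on the Sierpi\'nski gasket, where there is an exact recursion \cite{STW14}.

We prove that the upper tail bound is a general property of loop-erasure, for which the first moment is the only input. Let $X$ be any Markov chain on a countable set $V$. Write $\LE$ for chronological loop-erasure, $|\omega|$ for the number of steps of a path $\omega$, and $\sigma_D$ for the exit time from a nonempty set $D\subset V$. Put
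\[
L_n=|\LE(X[0,n])|,\qquad M_D=|\LE(X[0,\sigma_D])|,\qquad T_D=\sup_{x}\EE^x[\sigma_D].
\]

\begin{theorem}\label{main1}
For each $\theta\in(0,1)$ there exists $c=c(\theta)>0$ such that the following holds for every Markov chain. Suppose that $A\ge1$ and that
\begin{equation}\label{hyp}
\EE^x[L_n]\le An^\theta\qquad\text{for all $x\in V$ and $n\ge1$.}
\end{equation}
Then, for all $x\in V$ and $\lambda\ge0$:
\begin{enumerate}
\item for all $n\ge1$,
\[
\PP^x\Big\{\max_{k\le n}L_k>\lambda An^\theta\Big\}\le2\exp\big(-c\lambda^{1/(1-\theta)}\big);
\]
\item for every $D\subset V$ with $T_D<\infty$,
\[
\PP^x\{M_D>\lambda AT_D^\theta\}\le2e^{-c\lambda}.
\]
\end{enumerate}
\end{theorem}

The second theorem has no growth hypothesis. For finite $D$, let
\[
m_D=\max_{D'\subset D}\ \max_{x\in D'}\ \EE^x[M_{D'}].
\]

\begin{theorem}\label{main2}
There exists a universal constant $c>0$ such that the following holds for every Markov chain. Let $D\subset V$ be finite, and let $T\ge16$ be an integer with $T_D\le T$. Then, for all $x\in D$ and $\lambda\ge0$,
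\[
\PP^x\{M_D>\lambda\,m_D\log T\,\log\log T\}\le2e^{-c\lambda}.
\]
\end{theorem}

We give two applications. The first concerns the UST of an arbitrary graph.

\begin{cor}\label{ust}
There exists $C<\infty$ such that the following holds. Let $\cU$ be the UST of a connected simple graph with $n\ge16$ vertices. Fix a vertex $o$, and let $m=m_{V\setminus\{o\}}$ for simple random walk. Then
\[
m\le\EE[\diam\cU]\le Cm(\log n)^2\log\log n .
\]
\end{cor}

On a tree with $n$ vertices, the commute time between two vertices is $2(n-1)$ times their distance. So, on every graph, the largest mean hitting time for random walk on $\cU$ has expectation $nm$, up to a polylogarithmic factor. On the square lattice, this product of volume and LERW length is the time scale $r^2\cdot r^{5/4}$ found in \cite{BM11}.

\begin{cor}\label{lattice}
For simple random walk on $\ZZ^d$, $d=2,3$, there exists $c>0$ such that for all $n\ge1$, all $\lambda\ge0$ and all $D\subset\ZZ^d$ with $T_D<\infty$,
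\[
\PP\Big\{\max_{k\le n}L_k>\lambda n^{\beta/2}\Big\}\le2\exp\big(-c\lambda^{2/(2-\beta)}\big),\qquad
\PP\{M_D>\lambda T_D^{\beta/2}\}\le2e^{-c\lambda}.
\]
\end{cor}

\begin{remarks}
1. Theorem \ref{main1} is a consequence of Theorem \ref{general}, which holds for every chain. That result uses only time-averaged means, and it accommodates growth rates such as $n(\log n)^{-1/3}$.

2. For simple random walk on $\ZZ$ we have $L_n=|X_n-X_0|$ and $\theta=1/2$, so the exponent $1/(1-\theta)$ is attained. The condition $\theta>0$ is needed in part 1. On the complete graph with $N$ vertices, $\EE[L_n]\le C\sqrt N$ for all $n$, while $\sup_nL_n=N-1$.

3. If $D\subset\ZZ^2$ is simply connected and each of its points is within distance $r$ of $D^c$, then $T_D\le Cr^2$ by \cite[Lemma 4.1]{BM10}. Thus Corollary \ref{lattice} contains \cite[Theorem 1.1]{BM10}. It also contains the upper tail bound for balls in $\ZZ^3$ from \cite{Shi18}. It makes no assumption on the topology of $D$.

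4. We do not know whether the logarithms in Theorem \ref{main2} are necessary. We prove nothing here about the lower tail, which is treated for lattices in \cite{BM10,Shi18}.
\end{remarks}

We now describe the proofs. The length of the loop-erasure is not subadditive in time, because a second piece of walk is erased together with the path $\eta$ left by the first piece. Subadditivity is restored if we count the steps of the second piece that survive in the presence of $\eta$, and then take the worst $\eta$. Let $\Psi(n)$ be a median for the running maximum of this count over $n$ steps. Tail bounds at scale $\Psi(n)$ follow from the Markov property, and the difficulty is to bound $\Psi(n)$.

The surviving steps form the loop-erasure of a walk that starts at a last-exit time and avoids part of $\eta$. The hypothesis (\ref{hyp}) says nothing directly about such a walk. We cut time into $K$ blocks and use Lawler's bijection between forward and backward erasure \cite{Law91} twice. This splits the surviving path into two parts. One is contained in the loop-erasure of an unconditioned walk. The other is produced inside a single block. The result is the recursion
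\[
\Psi(n)\le CK^3An^\theta+C(\log K)\,\Psi(n/K),
\]
which can be solved as soon as $\log K$ is small compared with $K^\theta$.

For Theorem \ref{main2} we show that conditioning the chain to avoid a set, an event of probability at least $2^{-H}$, keeps the median length of its loop-erasure below $Cm_DH\log H$. The proof divides $D$ into about $H$ bands according to the avoidance probability, and compares the portion in each band with a killed LERW. We then apply this to the initial segments of the LERW itself.

Section \ref{background} fixes notation and collects the facts we need about loop-erasure. Theorem \ref{main1} is proved in Section \ref{moments}, and Theorem \ref{main2} in Section \ref{nogrowth}. Section \ref{trees} deals with spanning trees. In Section \ref{mean} we estimate the mean in $\ZZ^2$ and $\ZZ^3$, which gives Corollary \ref{lattice}.

\section{Definitions and background for loop-erasure}\label{background}

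\subsection{Notation for paths and Markov chains}

A \emph{path} is a finite sequence $\omega=[\omega_0,\dots,\omega_k]$ in $V$, and $|\omega|=k$. Consecutive vertices may coincide. We write $\omega[i,j]$ for a segment, and $\omega\oplus\omega'$ for concatenation, with the common endpoint counted once. The chain $X$ has transition probabilities $p(y,z)$, and
\[
p(\omega)=\prod_{i<|\omega|}p(\omega_i,\omega_{i+1}),\qquad \sigma_D=\min\{k\ge0:X_k\notin D\}.
\]

The self-avoiding path $\LE(\omega)$ is obtained by erasing the loops of $\omega$ as they are created. The steps of $\omega$ that are not erased are said to \emph{survive}. The backward loop-erasure $\RE(\omega)$ is obtained by reversing $\omega$, erasing its loops, and reversing the result.

\subsection{A note about constants}

The letters $c$ and $C$ denote positive constants whose values may change from line to line. They never depend on the chain, except in Section \ref{mean}. In Section \ref{moments} they may depend on $\theta$. An upper bound $Ce^{-cu}$ on a probability implies the bound $2e^{-c'u}$ for a smaller $c'$, and we use this without comment.

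\subsection{Basic facts about loop-erasure}

We have $\LE(\omega\oplus\omega')=\LE(\LE(\omega)\oplus\omega')$. Suppose that $\eta$ is self-avoiding and that $\omega$ starts at the last vertex of $\eta$. Let
\[
i=\min\{j:\eta_j\in\omega\},\qquad \rho=\rho(\eta,\omega)=\max\{k:\omega_k=\eta_i\}.
\]
Then
\begin{equation}\label{forward}
\LE(\eta\oplus\omega)=\eta[0,i]\oplus\LE(\omega[\rho,|\omega|]).
\end{equation}
Reversing time gives the following. For paths $\omega,\omega'$ that can be concatenated, let $\xi=\RE(\omega')$, $j=\max\{l:\xi_l\in\omega\}$ and $\tau=\min\{k:\omega_k=\xi_j\}$. Then
\begin{equation}\label{backward}
\RE(\omega\oplus\omega')=\RE(\omega[0,\tau])\oplus\xi[j,|\xi|].
\end{equation}

The next lemma is \cite[Lemma 7.2.1]{Law91}. We include the proof, since we need it for a general state space.

\begin{lemma}[Lawler]\label{bijection}
There is a bijection $\Theta$ of the set of paths such that $\LE(\Theta\omega)=\RE(\omega)$. The paths $\Theta\omega$ and $\omega$ have the same endpoints, and use each ordered pair of vertices as a step equally often.
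\end{lemma}

\begin{proof}
Fix a finite $W\subset V$ and give the steps commuting formal weights $q(y,z)$. For $U\subset W$, let $\Delta(U)=\det(I-q|_U)$. By Cramer's rule, the paths in $U$ from $y$ to $y$ have total weight $\Delta(U\setminus\{y\})/\Delta(U)$.

A path in $W$ with $\LE(\omega)=\eta$ is obtained, in a unique way, by inserting at each $\eta_i$ a loop that avoids $\eta_0,\dots,\eta_{i-1}$. The total weight of these paths telescopes to $q(\eta)\Delta(W\setminus\eta)/\Delta(W)$. For the paths with $\RE(\omega)=\eta$, the loop at $\eta_i$ avoids the later vertices of $\eta$, and the total weight is the same. Comparing the coefficients of each monomial gives the bijection.
\end{proof}

In particular, $\Theta$ preserves the length, the probability and the number of visits to each vertex. Hence $\LE(X[j,k])$ and $\RE(X[j,k])$ have the same law for deterministic $j\le k$.

We will also \emph{rearrange} a segment $\omega[a,b]$ of a path, that is, replace it by its image under $\Theta$ or $\Theta^{-1}$, when $a$ and $b$ depend on $\omega$. If this leaves the values of $a$ and $b$ unchanged, then the resulting map on paths is injective. It therefore permutes each of the finite classes of paths with given endpoints and step counts. So it preserves every law that is constant on these classes.

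Let $D$ be finite with $T_D<\infty$, and let $\kappa:D\to[0,1]$. The chain \emph{killed by $\kappa$} is stopped with probability $\kappa(X_k)$ at each time $k<\sigma_D$, and is stopped at $\sigma_D$ in any case. Its lifetime is denoted by $\zeta$. The following is a standard consequence of Wilson's theorem; compare \cite{AG18}.

\begin{lemma}\label{killing}
There is a random set $Z\subset\{\kappa>0\}$, independent of $X$, such that $\LE(X[0,\zeta])$ has the law of $\LE(X[0,\sigma_{D\setminus Z}])$. In particular, $\EE^x[|\LE(X[0,\zeta])|]\le m_D$ for all $x\in D$.
\end{lemma}

\begin{proof}
Give each $y\in D$ an independent arrow. It points to an extra state $\dagger$ with probability $\kappa(y)$, and to $z\in V$ with probability $(1-\kappa(y))p(y,z)$. Condition on the absence of cycles. By Wilson's theorem \cite{Wil96}, the path of arrows from $x$, with any final arrow to $\dagger$ removed, has the law of $\LE(X[0,\zeta])$.

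Let $Z$ be the set of vertices whose arrows point to $\dagger$. Given $Z$, the other arrows are chosen with probabilities $p(y,z)$ and conditioned to have no cycles. Apply Wilson's theorem again, in $D\setminus Z$.
\end{proof}

\section{Exponential moments for $L_n$ and $M_D$}\label{moments}

\begin{defin}
Let $\eta$ be self-avoiding and let $\omega$ start at its last vertex. Define
\[
N(\eta,\omega)=|\LE(\omega[\rho(\eta,\omega),|\omega|])|.
\]
By (\ref{forward}), this is the number of steps of $\omega$ that survive in $\LE(\eta\oplus\omega)$. With $X$ started at the last vertex of $\eta$, let
\[
N_n(\eta)=\max_{k\le n}N(\eta,X[0,k]),
\]
and let $\Psi(n)$ be the least integer $\ell\ge1$ such that $\PP\{N_n(\eta)\ge\ell\}\le1/2$ for all $\eta$.
\end{defin}

Note that $\Psi(n)\le n+1$, and that $N(\eta,X[0,k])=L_k$ when $\eta$ is a single point. Since an erased step is never restored,
\begin{equation}\label{subadd}
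N(\eta,\omega\oplus\omega')\le N(\eta,\omega)+N(\LE(\eta\oplus\omega),\omega').
\end{equation}

\begin{lemma}\label{geometric}
Let $\tau$ be a constant or the exit time of a set, and let $\ell\ge1$ be an integer. Suppose that $\PP\{N_\tau(\eta)\ge\ell\}\le q$ for all $\eta$. Then, for all $\eta$ and all integers $r\ge0$,
\[
\PP\{N_\tau(\eta)\ge r\ell\}\le q^r.
\]
\end{lemma}

\begin{proof}
The process $N(\eta,X[0,k])$ increases by at most one at each step. Apply the strong Markov property at the first time it equals $(r-1)\ell$. By (\ref{subadd}), the conditional probability that it reaches $r\ell$ by time $\tau$ is at most $q$.
\end{proof}

The next lemma is the main step. Given $\eta$ and deterministic times $0=t_0<t_1<\cdots$, let
\[
Y_i=\max_{t_i\le k\le t_{i+1}}N\big(\LE(\eta\oplus X[0,t_i]),X[t_i,k]\big).
\]

\begin{lemma}\label{key}
For each $j\ge1$, the variable $N(\eta,X[0,t_j])$ is stochastically dominated by
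\[
\max_{0\le i<j}Y_i+\max_{1\le i\le j}|\RE(X[t_i,t_j])|.
\]
\end{lemma}

\begin{proof}
Let $t=t_j$, let $\omega$ be a path of length $t$ from the last vertex of $\eta$, and put $\rho=\rho(\eta,\omega)$. If $\rho=t$, then $N(\eta,\omega)=0$ and we leave $\omega$ unchanged. Otherwise, let $i$ be such that $t_{i-1}\le\rho<t_i$. We make two rearrangements.

First, replace $\omega[\rho,t]$ by its image under $\Theta^{-1}$, and call the new path $\omega'$. The set of visited vertices does not change. The old segment visits its initial vertex only once, and hence so does the new one. Therefore $\rho(\eta,\omega')=\rho$, and
\[
N(\eta,\omega)=|\LE(\omega[\rho,t])|=|\RE(\omega'[\rho,t])|.
\]

Next, let $\xi=\RE(\omega'[t_i,t])$. Let $z$ be the last vertex of $\xi$ that belongs to $\omega'[\rho,t_i]$, and let $\tau\in[\rho,t_i]$ be the first time from $\rho$ on at which $\omega'$ visits $z$. By (\ref{backward}),
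\[
|\RE(\omega'[\rho,t])|\le|\RE(\omega'[\rho,\tau])|+|\xi|.
\]
Replace $\omega'[\rho,\tau]$ by its image under $\Theta$, and call the new path $\omega''$. This segment visits each of its endpoints only once. Neither the path after time $t_i$ nor the set of vertices visited during $[\rho,t_i]$ is altered. So $\rho$, $\xi$, $z$ and $\tau$ are the same for $\omega''$ as for $\omega'$.

Both rearrangements therefore preserve the law of $X[0,t]$, and we have
\[
N(\eta,\omega)\le|\LE(\omega''[\rho,\tau])|+|\RE(\omega''[t_i,t])|.
\]
Since $\rho(\eta,\omega''[0,\tau])=\rho$, the first term on the right is $N(\eta,\omega''[0,\tau])$. All the steps that it counts are made between times $t_{i-1}$ and $\tau\le t_i$. It is thus at most the value of $Y_{i-1}$ on $\omega''$.
\end{proof}

We measure the mean length by
\[
\phi(n)=1\vee\sup_{x\in V}\frac1n\sum_{k=1}^n\EE^x[L_k].
\]

\begin{prop}\label{recursion}
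Let $K=2^h$, where $h\ge1$ is an integer. Then, for all integers $b\ge1$,
\[
\Psi(Kb)\le5K^3\phi(Kb)+(8h+16)\Psi(b).
\]
\end{prop}

\begin{proof}
Fix $\eta$ and put $n=Kb$. For $1\le i\le K$, choose $t_i$ uniformly from $\{(i-1)b+1,\dots,ib\}$, independently of each other and of $X$. Put $t_0=0$ and $t_{K+1}=n$. The gaps between these times are at most $2b$. Let
\[
r=2h+4,\qquad \ell=2r\Psi(b),\qquad v=\lceil4K^3\phi(n)\rceil .
\]
By (\ref{subadd}), the Markov property and Lemma \ref{geometric},
\[
\PP\{Y_i\ge\ell\}\le q:=2^{1-r}=\frac1{8K^2}\qquad(0\le i\le K).
\]

Let $1\le i<j\le K$. Given $t_i$ and $X_{t_i}$, the difference $t_j-t_i$ is uniform on $b$ values in $\{1,\dots,n\}$. So Lemma \ref{bijection} and Markov's inequality give
\[
\PP\{|\RE(X[t_i,t_j])|\ge v\}\le K\phi(n)/v.
\]
Applying Lemma \ref{key} conditionally on the times $t_i$, we obtain
\[
\PP\{N(\eta,X[0,t_j])\ge v+\ell\}\le Kq+K^2\phi(n)/v .
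\]
By (\ref{subadd}), $N_n(\eta)\le\max_{j\le K}N(\eta,X[0,t_j])+\max_{i\le K}Y_i$. Therefore
\[
\PP\{N_n(\eta)\ge v+2\ell\}\le(K^2+K+1)q+K^3\phi(n)/v\le\tfrac12 .
\]
Thus $\Psi(n)\le v+2\ell$, which is the claim.
\end{proof}

For $0<\theta\le1$, put
\[
\phi_\theta(n)=\max_{1\le k\le n}(n/k)^\theta\phi(k).
\]

\begin{theorem}\label{general}
For each $\theta\in(0,1]$ there exists $C_0=C_0(\theta)$ such that, for every Markov chain, every $\eta$ and all integers $n,J\ge1$,
\[
\PP\{N_{Jn}(\eta)\ge C_0J\phi_\theta(n)\}\le e^{-J}.
\]
\end{theorem}

\begin{proof}
Choose $K=2^h$ so that $8h+16\le K^\theta/2$. We have $\Psi(1)\le2$ and $\phi_\theta(Kb)\ge K^\theta\phi_\theta(b)$. By Proposition \ref{recursion} and induction,
\[
\Psi(b)\le10K^3\phi_\theta(b)\qquad\text{whenever $b$ is a power of $K$.}
\]
Let $b$ be the largest power of $K$ that is at most $n$, and take $t_i=ib$. By (\ref{subadd}), $N_{Jn}(\eta)\le\sum_{i<JK}Y_i$. By Lemma \ref{geometric},
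\[
\EE\big[e^{Y_i/(2\Psi(b))}\bigm|X[0,t_i]\big]\le\sum_{r\ge0}e^{(r+1)/2}2^{-r}\le e^3 .
\]
Hence $\PP\{N_{Jn}(\eta)\ge8JK\Psi(b)\}\le e^{-JK}$, and we may take $C_0=80K^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We use (\ref{hyp}) only through its consequence $\phi(n)\le An^\theta$, which gives $\phi_\theta(n)\le An^\theta$.

For an integer $1\le J\le n$, apply Theorem \ref{general} with $\lceil n/J\rceil\le2n/J$ in place of $n$. This gives, for all $\eta$,
\begin{equation}\label{stretched}
\PP\{N_n(\eta)\ge2C_0An^\theta J^{1-\theta}\}\le e^{-J}.
\end{equation}
This also holds for $J>n$, since $N_n(\eta)\le n$. Part 1 follows by taking $\eta=[x]$ and $J=\lfloor(\lambda/2C_0)^{1/(1-\theta)}\rfloor$.

For part 2, let $n=\lceil2T_D\rceil\le3T_D$. By the Markov property, $\PP^x\{\sigma_D>Jn\}\le2^{-J}$. So Theorem \ref{general} gives
\[
\PP^x\{M_D\ge3C_0JAT_D^\theta\}\le2^{-J}+e^{-J}.\qedhere
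\]
\end{proof}

Since (\ref{stretched}) is uniform in $\eta$, it also bounds the number of steps that any time interval contributes to the loop-erasure.

\begin{cor}
Assume (\ref{hyp}), and let $n,J\ge1$. With probability at least $1-e^{-J}$, the following holds for all $0\le j<k\le n$. The number of steps of $X[j,k]$ that survive in $\LE(X[0,k])$ is at most
\[
CA(k-j)^\theta\Big(J+\log\frac n{k-j}\Big)^{1-\theta}.
\]
\end{cor}

\begin{proof}
Let $\ell<2n$ be a power of two, and let $0\le i<n/\ell$. Apply (\ref{stretched}) to the $2\ell$ steps after time $i\ell$, with $\eta=\LE(X[0,i\ell])$ and with $\lceil J+3+2\log(2n/\ell)\rceil$ in place of $J$. The failure probabilities add up to at most $e^{-J}$. Each interval $[j,k]$ lies in some $[i\ell,(i+2)\ell]$ with $k-j\le\ell<2(k-j)$.
\end{proof}

\section{Estimating the tail of $M_D$ without a growth condition}\label{nogrowth}

Throughout this section, $D$ and $T$ are as in Theorem \ref{main2}, and $m=m_D\ge1$.

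\subsection{Conditioned walks}

\begin{prop}\label{conditioned}
There exists $C_1<\infty$ such that the following holds. Consider the chain killed by some $\kappa:D\to[0,1]$. Let $B\subset D$, and put
\[
g(z)=\PP^z\{X[0,\zeta]\cap B=\varnothing\}.
\]
If $H\ge2$ is an integer and $v\in D$ satisfies $g(v)\ge2^{-H}$, then
\[
\PP^v\big\{|\LE(X[0,\zeta])|\ge C_1mH\log H\bigm|X[0,\zeta]\cap B=\varnothing\big\}\le\tfrac12 .
\]
\end{prop}

\begin{proof}
Let $\QQ$ be the conditioned law of $X[0,\zeta]$. The $\QQ$-probability of a path depends only on its endpoints and its step counts. By the strong Markov property, $X$ visits $\{z\in D:g(z)<2^{-H-3}\}$ with $\QQ$-probability at most $1/8$. Partition the rest of $D$ into sets $S_0,\dots,S_{H+2}$ with
\[
2^{-j-1}\le g\le2^{-j}\quad\text{on }S_j .
\]
Let $W_j$ be the number of vertices of $\LE(X[0,\zeta])$ in $S_j$. We first show that, for all integers $r\ge1$ and all $t>0$,
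\begin{equation}\label{band}
\EE_\QQ[W_j\wedge t]\le1+24rm+2^{1-r}t .
\end{equation}

Fix $j$ and write $S=S_j$. If $X$ does not visit $S$, then $W_j=0$. Otherwise, let $a$ and $b$ be the times of the first and last visits. By (\ref{forward}), $W_j$ is at most the number of vertices of $\LE(X[0,b])$ in $S$. Rearranging $X[0,b]$ does not change $b$, so in law we may replace $\LE(X[0,b])$ by $\RE(X[0,b])$. By (\ref{backward}), every vertex of the latter path in $S$ lies on $\RE(X[a,b])$. Rearranging $X[a,b]$ changes neither $a$ nor $b$. Thus, on the event that $S$ is visited, $W_j$ is stochastically dominated by $1+|\LE(X[a,b])|$.

For a path $\omega$ in $D\setminus B$ with last vertex $\omega_*$, put
\[
w(\omega)=p(\omega)\prod_{i<|\omega|}(1-\kappa(\omega_i)).
\]
Define $f=0$ off $S$, and for $z\in S$ let
\[
f(z)=2^j\,\PP^z\{X[0,\zeta]\cap B=\varnothing,\ X[1,\zeta]\cap S=\varnothing\}\le1 .
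\]
For $u\in S$ and any path $\omega$ in $D\setminus B$ starting at $u$,
\begin{equation}\label{segment}
\QQ\{X[a,b]=\omega\mid X_a=u\}=\frac{w(\omega)2^{-j}f(\omega_*)}{g(u)}\le2w(\omega)f(\omega_*).
\end{equation}
Below, all sums are over paths in $D\setminus B$ with a given starting point $y$. A last-exit decomposition gives
\begin{equation}\label{potential}
\sum_\omega w(\omega)f(\omega_*)=2^j\,\PP^y\{X[0,\zeta]\text{ visits $S$ and avoids $B$}\}\le1 .
\end{equation}

Let $F(\omega)=\sum_{i<|\omega|}f(\omega_i)$. We argue as in Khas'minskii's lemma \cite{Kha59}. Run the killed chain until it hits $B$. By (\ref{potential}) and Markov's inequality, from any starting point, $F(X[0,k])$ reaches $2$ with probability at most $1/2$. When it first does so, it is less than $3$. Hence it reaches $3r$ with probability at most $2^{-r}$. Applying (\ref{potential}) once more at that time,
\begin{equation}\label{largeF}
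\sum_{\omega:F(\omega)\ge3r}w(\omega)f(\omega_*)\le2^{-r}.
\end{equation}

Now define $\kappa'=1$ on $B$, and $1-\kappa'=(1-\kappa)(1-f/(6r))$ on $D\setminus B$. If $F(\omega)<3r$, then $\prod_{i<|\omega|}(1-f(\omega_i)/(6r))\ge1/2$. So the entire trajectory of the chain killed by $\kappa'$ equals $\omega$ with probability at least $w(\omega)f(\omega_*)/(12r)$. By Lemma \ref{killing},
\begin{equation}\label{smallF}
\sum_{\omega:F(\omega)<3r}w(\omega)f(\omega_*)\,|\LE(\omega)|\le12rm .
\end{equation}
Combining (\ref{segment}), (\ref{largeF}) and (\ref{smallF}) proves (\ref{band}).

Take $r=\lceil\log_2(16(H+3))\rceil$ and $t=200rm(H+3)$. Summing (\ref{band}) over $j$ gives $\EE_\QQ[(\sum_jW_j)\wedge t]\le t/4$, so $\QQ\{\sum_jW_j\ge t\}\le1/4$. Every vertex of the loop-erasure, except possibly the last, lies in $D$. Hence $|\LE(X[0,\zeta])|\le\sum_jW_j$ outside an event of $\QQ$-probability at most $1/8$. Since $t\le CmH\log H$, the result follows.
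\end{proof}

\subsection{Iteration}

\begin{lemma}\label{hazard}
Let $H\ge2$ be an integer and let $t=\lceil C_1mH\log H\rceil$. For every $\kappa:D\to[0,1]$, every $x\in D$ and all integers $i\ge0$,
\[
\PP^x\{|\LE(X[0,\zeta])|>it\}\le2^{-i}+2T2^{-H}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=\LE(X[0,\zeta])$ and $s\ge1$. The event $\{|\gamma|\ge s\}$ is the disjoint union, over $k\ge1$, of the events
\[
\{k\le\zeta,\ L_{k-1}=s-1,\ X[k,\zeta]\cap\LE(X[0,k-1])=\varnothing\}.
\]
Indeed, $k-1$ is the time of the last visit to $\gamma_{s-1}$. On the $k$th event, $|\gamma|=s+|\LE(X[k,\zeta])|$.

Condition on $X[0,k]$ and on $k\le\zeta$, and put $B=\LE(X[0,k-1])$. We claim that
\[
\PP^{X_k}\{X[0,\zeta]\cap B=\varnothing,\ |\LE(X[0,\zeta])|\ge t\}\le\tfrac12g(X_k)+2^{-H}.
\]
This is trivial if $X_k\notin D$ or $g(X_k)<2^{-H}$. Otherwise it follows from Proposition \ref{conditioned}. Summing over $k$ and using $\EE^x[\zeta]\le T$, we get
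\[
\PP^x\{|\gamma|\ge s+t\}\le\tfrac12\PP^x\{|\gamma|\ge s\}+T2^{-H}.
\]
Iterate this, starting from $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $H=\lceil C_2\log T\rceil$, where the universal constant $C_2$ is so large that
\[
(1+96T^4H^3)2^{-H}\le2^{-H/2}\qquad\text{for all }T\ge16 .
\]
Let $t$ be as in Lemma \ref{hazard}, so that $t\le Cm\log T\log\log T$. Put $\ell=Ht+1$ and $n=2TH$.

Take $\kappa\equiv1/(2n)$. Given $X$, and given $k\le n\wedge\sigma_D$, the probability that $\zeta=k$ is at least $1/(4n)$. So Lemma \ref{hazard}, with $i=H$, gives
\[
\PP^y\{k\le\sigma_D,\ L_k\ge\ell\}\le12nT2^{-H}\qquad(y\in D,\ k\le n).
\]
Also, $\PP^y\{\sigma_D>n\}\le2^{-H}$. If $N_{\sigma_D}(\eta)\ge\ell$, then $|\LE(X[j,k])|\ge\ell$ for some $j<k\le\sigma_D$. A union bound over $j$ and $k$ shows that, for all $\eta$,
\[
\PP\{N_{\sigma_D}(\eta)\ge\ell\}\le(1+12n^3T)2^{-H}\le2^{-H/2}.
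\]
By Lemma \ref{geometric}, $\PP^x\{M_D\ge r\ell\}\le2^{-rH/2}$ for all integers $r\ge0$.

For $i>2H$, take $r=\lfloor i/(2H)\rfloor\ge i/(4H)$. Since $\ell\le2Ht$, we obtain $\PP^x\{M_D>it\}\le2^{-i/8}$. For $i\le2H$, Lemma \ref{hazard} with $\kappa\equiv0$ gives
\[
\PP^x\{M_D>it\}\le2^{-i}+2^{-H/2}\le2\cdot2^{-i/4}.\qedhere
\]
\end{proof}

\section{Uniform spanning trees}\label{trees}

In this section, $X$ is simple random walk on a finite connected simple graph, and $\cU$ is the UST of that graph.

\begin{proof}[Proof of Corollary \ref{ust}]
Let $D=V\setminus\{o\}$. Then $T_D\le n^3$. By Wilson's algorithm, the distance in $\cU$ from $x$ to $o$ has the law of $M_D$ under $\PP^x$. Theorem \ref{main2} and a union bound over $x$ give
\[
\PP\{\diam\cU>\lambda m\log n\log\log n\}\le2ne^{-c\lambda}.
\]
Integrating in $\lambda$ proves the upper bound.

For the lower bound, let $x\in D'\subset D$, and let $\cU'$ be the UST of the graph in which $V\setminus D'$ is identified to a single vertex. As sets of edges, $\cU'$ is stochastically dominated by $\cU$. This is a standard consequence of the theorem of Feder and Mihail; see \cite[Chapters 4 and 10]{LP16}. The branch of $\cU'$ from $x$ to $V\setminus D'$ is a self-avoiding path in the original graph, and its length has the law of $M_{D'}$. Hence $\EE^x[M_{D'}]\le\EE[\diam\cU]$.
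\end{proof}

Theorem \ref{main1} removes the logarithms when mean hitting times of suitable nets decay polynomially in the size of the net.

\begin{prop}
Assume (\ref{hyp}), and let $T,\delta>0$. Suppose that $\{o\}=V_0\subset V_1\subset\cdots$ are sets with union $V$ and $|V_j|\le2^j$, and that $T_{V\setminus V_j}\le2^{-\delta j}T$ whenever $V_j\ne V$. Then there exists $c=c(\theta,\delta)>0$ such that
\[
\PP\{\diam\cU>\lambda AT^\theta\}\le2e^{-c\lambda}\qquad(\lambda\ge0).
\]
\end{prop}

\begin{proof}
Let $\cU_j$ be the subtree spanned by $V_j$. Given $\cU_j$, the branch from $y\in V_{j+1}$ to $\cU_j$ is a LERW in $V\setminus\cU_j\subset V\setminus V_j$. By Theorem \ref{main1}, its length exceeds
\[
\big(\lambda+C(j+1)\big)A(2^{-\delta j}T)^\theta
\]
with probability at most $4^{-j-1}e^{-c\lambda}$. Take a union bound over $y$ and $j$. Outside an event of probability at most $e^{-c\lambda}$, summing these lengths over $j$ shows that every vertex is within distance $C(\lambda+1)AT^\theta$ of $o$.
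\end{proof}

\section{Estimating the mean in two and three dimensions}\label{mean}

Let $S$ and $S'$ be independent simple random walks on $\ZZ^d$, $d=2,3$, started at $0$. Let $B_r=\{z:|z|\le r\}$, and let $\widehat S$ be an independent infinite LERW from $0$. Write $\Es(r)$ for the probability that $S'$, from time $1$ until it leaves $B_r$, avoids the part of $\widehat S$ up to its first exit from $B_r$.

We use two known estimates. The first is
\begin{equation}\label{escape}
\Es(r)\le Cr^{\beta-2}.
\end{equation}
For $d=2$, see \cite{Law14,LV21} together with \cite[Theorem 3.9]{BM10}. For $d=3$, see \cite[Corollary 1.3]{LS19} together with \cite[Section 6]{Shi18}.

For the second, let $D\supset B_{4r}$ be finite and let $E\subset D^c$. Let $\omega$ be a self-avoiding path from $0$, stopped at its first exit from $B_r$. Write $\omega\prec\gamma$ if $\gamma$ begins with $\omega$. Then
\begin{equation}\label{compare}
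\PP\{\omega\prec\LE(S[0,\sigma_D]),\ S_{\sigma_D}\in E\}\le C\,\PP\{\omega\prec\widehat S\}\,\PP\{S_{\sigma_D}\in E\}.
\end{equation}
For $d=2$ this follows from \cite[Corollary 3.5]{BM10}. For $d=3$, the left side is the product of $p(\omega)$, the total weight of the loops in $D$ that can be inserted along $\omega$, and the probability of going from the tip of $\omega$ to $E$ without returning to $\omega$. The loop weight increases when $D$ is replaced by $\ZZ^3$. By the Harnack inequality, the last factor is at most $C\,\PP\{S_{\sigma_D}\in E\}$ times the probability of leaving $B_{2r}$ without returning to $\omega$. By transience, that probability is comparable to the probability of never returning. This gives (\ref{compare}).

\begin{prop}\label{latticemean}
There exists $C<\infty$ such that $\phi(n)\le Cn^{\beta/2}$ for all $n\ge1$.
\end{prop}

\begin{proof}
Let $s=1/(n+1)$, and let $\zeta,\zeta'$ be independent of each other and of the walks, each equal to $k\ge0$ with probability $s(1-s)^k$. Then $\phi(n)\le C(1+\EE[L_\zeta])$.

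For $j<\zeta$, the step taken at time $j$ survives in $\LE(S[0,\zeta])$ exactly when $S[j+1,\zeta]$ avoids $\LE(S[0,j])$. As in \cite[Chapter 7]{Law91}, sum over $j$, reverse $S[0,j]$ and use Lemma \ref{bijection}. This gives
\[
1+\EE[L_\zeta]=s^{-1}\PP(G),\qquad G=\{\LE(S[0,\zeta])\cap S'[1,\zeta']=\varnothing\}.
\]
It remains to prove that $\PP(G)\le Cn^{(\beta-2)/2}$.

Fix $1\le r\le\sqrt n$. Let $\zeta_r$ be the lifetime of $S$ when it is killed with probability $s$ at each visit outside $B_{4r}$, and is not killed inside $B_{4r}$. Apply Lemma \ref{killing} in a large ball, and let its radius tend to infinity. We see that (\ref{compare}) holds with $\zeta_r$ in place of $\sigma_D$. A path that ends outside $B_{4r}$ is at least as likely to be $S[0,\zeta_r]$ as to be $S[0,\zeta]$. So, for $E\subset B_{8r}^c$,
\begin{equation}\label{massive}
\PP\{\omega\prec\LE(S[0,\zeta]),\ S_\zeta\in E\}\le C\,\PP\{\omega\prec\widehat S\}\,\PP\{S_{\zeta_r}\in E\}.
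\end{equation}

From any point of $B_{16r}$, the walk leaves $B_{32r}$ in mean time at most $Cr^2$. At that time one of its coordinates exceeds $18r$ in absolute value. By gambler's ruin, it then avoids $B_{16r}$ for $n$ steps with probability at least $cr/\sqrt n$. On that event it is killed during these steps with probability at least $1/2$. Hence the expected time spent in $B_{16r}$ before $\zeta_r$ is at most $Cr\sqrt n$, and
\begin{equation}\label{die}
\PP\{S_{\zeta_r}\in B_{16r}\}\le Cr/\sqrt n .
\end{equation}
The same bound holds for $S_\zeta$. Also, given the path of $S'$ up to its exit from $B_r$, and given that it is still alive, it is killed before leaving $B_{16r}$ with probability at most $Cr^2/n\le Cr/\sqrt n$.

Let $U$ be the minimum of $|S_\zeta|$ and $\max_{k\le\zeta'}|S'_k|$. On $G\cap\{U>8r\}$, both $\LE(S[0,\zeta])$ and $S'[0,\zeta']$ leave $B_r$, and they avoid each other until then. Summing (\ref{massive}) over $\omega$, and using (\ref{die}) and the last bound for $S'$, we obtain
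\[
\PP(G\cap\{U>8r\})\le C\,\Es(r),\qquad
\PP(G\cap\{8r<U\le16r\})\le C\,\Es(r)\,r/\sqrt n .
\]
Moreover, $\PP\{U\le8\}\le C/\sqrt n$. Let $r_0$ be the largest power of two that is at most $\sqrt n$. By (\ref{escape}), and since $\beta>1$,
\[
\PP(G)\le\frac C{\sqrt n}+\frac C{\sqrt n}\sum_{k:\,1\le2^k<r_0}2^{k(\beta-1)}+Cr_0^{\beta-2}\le Cn^{(\beta-2)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattice}]
The proof of Theorem \ref{main1} uses only the bound $\phi(n)\le An^\theta$. By Proposition \ref{latticemean}, this holds with $\theta=\beta/2$.
\end{proof}

\end{document}
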